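# Chaotic Renormalization Flow in the Potts Spin Glass on Hierarchical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact renormalization map of the $q$-state Potts spin glass on $d$-dimensional diamond lattices with scale factor 2 is proved to be chaotic for every $q>2$ and all sufficiently large $d$. It has compact invariant sets of frustrated, finite-temperature coupling distributions, with positive topological entropy and cycles of every period. For any symmetric initial distribution with an exponential moment, and $d$ large, every binary pattern of the transmissivity variance occurs at some temperature. Infinitely many ferromagnetic intervals accumulate at these temperatures. At all low temperatures the flow is ferromagnetic, so the low-temperature strange attractor seen numerically at $q=3$, $d=5$ does not persist in that form to high dimensions.

## 1. Introduction

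The Potts model extends the Ising model to spins with $q$ states [1]. With random couplings of both signs it is known as the Potts glass. For $q>2$ no symmetry exchanges ferromagnetic and antiferromagnetic bonds, and already in mean-field theory couplings of zero mean can produce ferromagnetic order [2].

On diamond hierarchical lattices the Migdal–Kadanoff recursion is exact [3]. Iterating it numerically for $d=5$, Banavar and Bray [4] saw the mean and width of the Potts-glass couplings wander irregularly. De Lima, Camelo-Neto and Coutinho [5] found, for $q=3$ and $d=5$, the same finite-temperature strange attractor from four symmetric initial distributions. They proposed that such an attractor governs the whole low-temperature phase above a lower critical dimension, and suggested that correlations decay algebraically. The limit $q\to\infty$ was studied in [6,7], and [7] gives numerical evidence for infinitely many reentrances near a multicritical point. The evidence for chaos in [4,5] comes from finite pools of couplings. To our knowledge, no proof of chaos for the exact flow of the distribution has been given for any $q$ or $d$.

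Other kinds of renormalization chaos are known. They concern a single nonrandom coupling [8], individual couplings drawn from a distribution of fixed shape [9], or specially constructed Hamiltonians [10]. Rigorous work on the frustrated distributional flow has concentrated on the Ising case. For a large number of branches, Collet and Eckmann [11] proved spin-glass order and Kamphorst [12] constructed a mixed fixed point. Pei [13] has recently proved order for few branches.

This Letter proves the following for every $q>2$ and all large $d$.

- The flow of distributions contains a finite-temperature topological horseshoe (Theorem 1).
- Symmetric initial distributions, including the four used in [5], realize every binary itinerary as the temperature alone is varied (Theorem 2).
- At low temperature these distributions flow to the ferromagnetic sink (Theorem 3).
- On the chaotic finite-temperature trajectories, correlations with a typical site decay at least algebraically (Theorem 4).

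We do not compute the dimension threshold. The one given by the proof is very large, and $d=5$ is not covered.

## 2. Renormalization Procedure for Coupling Distributions

The renormalization map $R$ acts on probability laws on the real line. We use the weak topology, which is induced by the bounded-Lipschitz norm on signed measures. In place of sampling, we follow convex sets of laws by the method of covering relations [14].

A *box* is a convex subset $K$ of a normed space whose points represent laws continuously. It carries a continuous affine coordinate $\xi$, restricted to a compact interval called the *window*. The two *faces* of $K$ are the subsets where $\xi$ equals an endpoint of the window.

We write $K\Rightarrow K'$ if there is a continuous map $F$ from $K$ to the ambient space of $K'$ such that $Fz$ represents the renormalized law of $z$, and:

- **(C1)** $Fz\in K'$ whenever $\xi'(Fz)$ lies in the window of $K'$;
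- **(C2)** $\xi'(Fz)$ lies strictly above that window on one face of $K$, and strictly below it on the other.

**Lemma 1.** *(a) If $K\Rightarrow K'$, every path in $K$ joining its faces has a subpath that $F$ maps to a path in $K'$ joining its faces.*

*(b) If $K_0\Rightarrow K_1\Rightarrow\dots\Rightarrow K_n=K_0$ are compact boxes with nonempty faces, there are $z_j\in K_j$ with $F_jz_j=z_{j+1}$, indices taken modulo $n$.*

*Proof.* Part (a) follows from the intermediate value theorem.

For (b), choose $e_j^+$ and $e_j^-$ on the faces of $K_j$ that are sent above and below the next window. Let $\pi_j$ be a continuous retraction of the ambient space onto $K_j$. Such a retraction exists for every nonempty closed convex subset of a normed space [15]. On $\prod_j(K_j\times[-1,1])$ consider the map

$$z_j\mapsto(1-|\alpha_j|)\,\pi_j(F_{j-1}z_{j-1})+|\alpha_j|\,e_j^{\operatorname{sgn}\alpha_j},$$

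$$\alpha_j\mapsto\alpha_j-\xi_{j+1}(F_jz_j)+\xi_{j+1}(z_{j+1}),\quad\text{truncated to }[-1,1].$$

By Schauder's theorem it has a fixed point. There $\alpha_j=\pm1$ is impossible, since then $z_j=e_j^\pm$ and (C2) moves $\alpha_j$ inward. Hence $\xi_{j+1}(F_jz_j)=\xi_{j+1}(z_{j+1})$ for all $j$. By (C1), $F_jz_j\in K_{j+1}$, so the retractions act trivially.

If some $\alpha_j\neq0$, applying $\xi_j$ to the first equation shows that $z_j$ lies on a face. This contradicts $F_jz_j\in K_{j+1}$. So all $\alpha_j$ vanish. ∎

## 3. The Potts Hamiltonian and the Exact Recursion

The Hamiltonian is $\mathcal H=-\sum_{\langle ij\rangle}qJ_{ij}\delta_{\sigma_i\sigma_j}$, with independent, identically distributed $J_{ij}$. The lattice starts from one bond between two roots. Each generation replaces every bond by $p$ parallel branches of two bonds, so $d=1+\log_2p$.

Put $X=qJ/T$. Summing over the internal spins shows that $R$ sends the law of $X$ to that of

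$$X'=\sum_{i=1}^p f(X_i,Y_i),\qquad f(x,y)=\ln\frac{q-1+e^{x+y}}{q-2+e^x+e^y},\tag{1}$$

where the $2p$ bonds $X_i,Y_i$ are independent copies of $X$. The map $R$ is continuous and makes sense for real $q>2$. Primes denote renormalized quantities, and $X^{(n)}$ is the coupling after $n$ steps.

The transmissivity $t(x)=(e^x-1)/(e^x+q-1)$ satisfies $t(f(x,y))=t(x)t(y)$. As in [5], the flow is observed through

$$\Delta^2=\operatorname{Var}t(X),\qquad T_r=(\operatorname{Var}X)^{-1/2}.$$

We call the flow *ferromagnetic* if $EX^{(n)}\to\infty$ and $\operatorname{Var}X^{(n)}/(EX^{(n)})^2\to0$.

Let $c=\ln\frac{q-1}{q-2}$. The following properties come directly from (1).

- **(F1)** $f$ has the sign of $xy$, and $|\partial_xf|,|\partial_yf|,|\partial_x\partial_yf|\le1$. Hence $|f|\le\min(|x|,|y|,|xy|)$. By the Efron–Stein inequality, $\operatorname{Var}X'\le2p\operatorname{Var}X$.
- **(F2)** $|f-f_0|\le C_0$ for a constant $C_0(q)$, where $f_0=(x+y)^+-\max(0,x,y)$. Thus $f_0$ equals $\min(x,y)$ for two positive bonds, $-\min(|x|,|y|)$ for opposite signs, and $0$ for two negative bonds.
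- **(F3)** $f\le c$ unless both bonds are positive, and $f\ge c-2e^{-r}/(q-2)$ if $x,y\le-r$.

In particular, for $M\ge c$, we have $f\le M$ unless both bonds exceed $M$, and $f\ge-M$ unless one of them does.

These properties suggest the mechanism. As the fraction of positive bonds grows from 0 to 1, the mean of $f$ is first positive because of the entropic term $c$, then negative, then positive again. The sum over $p$ branches stretches this fold.

### 3.1. Flow of the probability distribution

Fix $q>2$ and take $p$ large. All error terms refer to $p\to\infty$ and are uniform over the laws considered. Set

$$\ell=\ln p,\qquad H=cp,\qquad\tau=p/\ell^6,$$

$$U(x)=P(X>x),\quad V(x)=P(X<-x),\quad u=\frac1H\int_0^HU,\quad v=\frac1H\int_H^{2H}V.$$

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. Let $\mathcal E$ be the closed convex set of laws of variables $Z$ such that, for all real $z$,

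$$0.8\,\bar\Phi(z)-p^{-2}\le P(Z>z)\le(1+1/\ell)\,\bar\Phi(z)+0.02/p.\tag{2}$$

We use the Cramér–Feller theorem [16] in the following form. Let $S$ have variance $s^2$ and be a sum of independent centered variables bounded by $\varepsilon s$. Then $P(S>zs)=\bar\Phi(z)\exp O(\varepsilon(1+z^3))$ for $z\ge0$, provided $\varepsilon(1+z)$ is small enough. The constants are absolute.

**Lemma 2.** *Let $M\ge c$ and $U(M)\le0.1/p$. Put*

$$W=f(\min(X,M),\min(Y,M)),\qquad m=pEW,\qquad w'=(pEW^2)^{1/2}.$$

*(a) If $w'\ge p^{1/7}M$ and $a'=m/w'$ satisfies $|a'|\le\ell$, then the law of $Z'=X'/w'-a'$ lies in $\mathcal E$.*

*(b) If $m\ge p^{3/4}M$ and $X$ has finite variance, the flow is ferromagnetic.*

*Proof.* Let $S=\sum_iW_i$, and note that $|W_i|\le M$. Call a bond *large* if it exceeds $M$. With probability at least $e^{-0.2}-o(1)>0.81$ there is no large bond, and then $X'=S$.

Some branch has two large bonds with probability at most $0.01/p$. There are more than $\ell$ large bonds with probability at most $1/\lceil\ell\rceil!\le p^{-2}$. A branch with one large bond has $f-W\le2M$. Hence

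$$P(X'>S+2M\ell)\le0.01/p+p^{-2}.\tag{3}$$

(a) The sum $S$ has mean $m$ and variance $w'^2(1-a'^2/p)$. Conditioning on the absence of large bonds keeps the branches independent. It changes the mean by $O(M)$ and the variance by $O(M^2)$. So, with or without this conditioning,

$$P(S>m+w'z)=\bigl(1+O(\ell^3p^{-1/7})\bigr)\bar\Phi(z),\qquad z\le\ell.$$

Here we use the Cramér–Feller theorem for positive arguments and the Berry–Esseen theorem for negative ones. The conditioned estimate gives the lower bound in (2). The unconditioned one and (3) give the upper bound, since shifting $z$ by $2M\ell/w'$ changes $\bar\Phi$ by a factor $1+O(\ell^2p^{-1/7})$. For $z>\ell$, use monotonicity and $\bar\Phi(\ell)<p^{-2}$.

(b) Hoeffding's inequality gives $P(|S-m|>m/100)\le p^{-2}$. With $M'=1.02m$ it follows that $U'(M')\le0.1/p$ and $P(X'\ge0.99m)\ge0.8$. At the next step, therefore,

$$EW'\ge0.64(0.99m-C_0)-0.36M'\ge M'/5.$$

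So $m'\ge p^{3/4}M'$, and the hypothesis reproduces itself. By induction, $P(X^{(n)}\ge0.99c\,p^{3n/4})\ge0.8$ for $n\ge1$. Since $\operatorname{Var}X^{(n)}\le(2p)^n\operatorname{Var}X$, Chebyshev's inequality completes the proof. ∎

We now define five boxes. A point of $G_0$ or $G_1$ is a triple $(a,w,\zeta)$ with $w\ge p^{5/4}$ and $\zeta\in\mathcal E$. It represents the law of $X=w(a+Z)$, where $Z$ has law $\zeta$. Points of the other three boxes are laws. Two of these boxes involve the condition

$$P(X>-\tau)\le\ell^4P(X\ge\tau)+1/p,\tag{4}$$

which keeps mass from accumulating near zero.

| Box | Coordinate | Window | Further conditions |
|---|---|---|---|
| $G_0$ | $a$ | $0.02\le p\Phi(a)\le\ell^2$ | |
| $G_1$ | $a$ | $0\le a\le3$ | |
| $D_0$ | $u$ | $0.02/p\le u\le\ell^8/p$ | (4), $\ U(H)\le0.1/p$ |
| $D_1$ | $u$ | $\ell^{-20}\le u\le0.7$ | (4), $\ U(H)\le p^{-1/2}$, $\ U(2H)\le0.1/p$ |
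| $D_1^*$ | $v$ | $0.1\le v\le0.35$ | $u\ge0.9-2v$, $\ U(H)\le0.1/p$ |

All five boxes are convex, and they are closed by the portmanteau theorem. We call the subscript the *index* of the box. Since $\tau P(X\ge\tau)\le Hu$, condition (4) implies

$$P(X>-\tau)\le c\ell^{10}u+1/p.\tag{5}$$

Write $\mu=pP(X>-\tau)$.

**Lemma 3.** *If a law satisfies (4) and $\mu\le\ell^{19}$, its image under $R$ satisfies (4).*

*Proof.* Let $S_i$ be the sum (1) with branch $i$ omitted. A branch is nonnegative with probability at least $1/2$, so

$$P(S_i>x)\le2P(X'>x).\tag{6}$$

Call a branch *heavy* if one bond is at least $\tau$ and the other is at most $-\tau$. A heavy branch has $f\le-3\tau/4$. The number $N$ of heavy branches is binomial, with mean $\bar N\ge pP(X\ge\tau)$. Removing a heavy branch and using (6) gives

$$E[N;\,X'>x]\le2\bar N\,P(X'>x+3\tau/4).\tag{7}$$

If $\bar N\ge24\ell$, Chernoff's bound gives $N\ge\bar N/2$ except with probability $p^{-3}$.

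If $\bar N<24\ell$, then $\mu\le25\ell^5$ by (4). Except with probability $p^{-3}$, at most $100\ell^5$ bonds then exceed $-\tau$. If moreover $N=0$, every branch has $f\ge-\tau$, and (F3) gives $X'\ge(1-o(1))H-100\ell^5\tau>2\tau$.

In both cases (7) yields, for $x\le\tau$,

$$P(X'>x)\le49\ell\,P(X'>x+3\tau/4)+p^{-3}.$$

Applying this at $x=-\tau,\,-\tau/4,\,\tau/2$ proves (4) for $X'$. ∎

**Proposition 4.** *For large $p$, each of $G_1$, $D_1$, $D_1^*$ covers both $G_0$ and $G_1$. Moreover*

$$G_0\Rightarrow D_0,\qquad G_0\Rightarrow D_1^*,\qquad D_0\Rightarrow D_0,\qquad D_0\Rightarrow D_1.$$

*Thus every box has one successor of each index.*

*Proof.* **Step 1: boxes of index 1.** Take $M=\ell w$ on $G_1$, and $M=2H$ on $D_1$ and $D_1^*$. Then $U(M)\le0.1/p$. Let $F$ be the triple $(a',w',\text{law of }Z')$ from Lemma 2.

On $G_1$ we have $U(w)\ge0.1$. On the other two boxes, $U(uH/2)\ge u/2$ and $u\ge\ell^{-20}$. In every case, using (F2),

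$$U(M\ell^{-21})\ge\ell^{-21},\qquad EW^+\ge M\ell^{-64},\qquad p^{0.45}M\le w'\le\sqrt p\,M.\tag{8}$$

So $F$ is well defined and continuous, and $w'\ge p^{5/4}$. Both target windows lie in $[-\ell,\ell]$, so Lemma 2(a) gives (C1).

For (C2), property (F2) gives $EW=I+O(1)$, where

$$I=\int_0^MU(U-2V)\,dx.$$

On $D_1$ and $D_1^*$ the range $[H,2H]$ contributes only $O(\sqrt p)$. We examine the faces in turn.

*$G_1$ with $a=0$.* By (2), $(U-2V)(wz)\le-\bar\Phi(z)+6/\ell$ and $\int_0^\ell U(wz)\,dz=O(1)$. Hence $I/w\le-0.8\int_0^\infty\bar\Phi^2+o(1)$.

*$G_1$ with $a=3$.* Here $V\le0.21$. Also $\int_0^\infty\bar\Phi(z-3)^2dz\ge3-1/\sqrt\pi>2.43$ and $\int_0^\infty\bar\Phi(z-3)\,dz<3.01$. Hence $I/w\ge0.64\cdot2.43-0.42\cdot3.01-o(1)>1/4$.

*$D_1$ with $u=0.7$, and $D_1^*$ with $v=0.1$.* In both cases $u\ge0.7$. Using $V\le1-U$ and the Cauchy–Schwarz inequality, $I/H\ge3u^2-2u-o(1)\ge0.06$.

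*$D_1^*$ with $v=0.35$.* On $[0,H]$ we have $V\ge0.35$ and $U\le0.65$. Since $u\ge0.2$, we get $I/H\le-0.01+o(1)$.

*$D_1$ with $u=\ell^{-20}$.* By (5), $P(X>-\tau)=O(\ell^{-10})$. So $\int_0^HU^2\le U(0)Hu=o(\tau u)$, while $2\int_0^\tau UV\ge\int_0^\tau U\ge\tau u$. Hence $I\le-\tau u/2$.

On the two faces of each box we thus have, respectively,

$$EW\ge M\ell^{-27}\qquad\text{and}\qquad EW\le-M\ell^{-27}.\tag{9}$$

There $|a'|\ge\sqrt p\,\ell^{-27}>\ell$, which proves (C2).

For later use, the argument on $G_1$ works under the weaker assumption $w\ge p^{1/3}$. The only change is that the conclusion $w'\ge p^{5/4}$ becomes $w'\ge p^{0.45}w$.

**Step 2: estimates when positive bonds are rare.** Suppose that $\mu\le\ell^{19}$, and that $U(M)\le0.1/p$ for some $M\ge H$. Call a branch *positive* if both its bonds are positive. Without such a branch $X'\le H$, so

$$U'(H)\le\mu^2/p.\tag{10}$$

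Let $\mathcal B$ be the event that there are two positive branches, or a branch with both bonds above $M$. Then $P(\mathcal B)\le\mu^4/p^2+0.01/p\le0.011/p$. Put $\Theta_i=\min(f(X_i,Y_i)^-,M)$ and $\kappa=pE\Theta_1/M$. Outside $\mathcal B$,

$$X'\le H+M-\textstyle\sum_i\Theta_i.\tag{11}$$

Since $e^{-z}\le1-z/2$ on $[0,1]$, the exponential Markov inequality gives $P(\sum_{j\ne i}\Theta_j<4M)\le e^{4-\kappa/3}$. Therefore

$$P(X'>-2H)\le0.011/p+e^{4-\kappa/3},\tag{12}$$

$$U'(H)\le0.011/p+(\mu^2/p)\,e^{4-\kappa/3}.\tag{13}$$

For (13), sum over the position of the positive branch.

Next, (F1) and (F3) give $f(x,y)\ge c-o(1)-h(x)-h(y)$, where $h(x)=x^++c\mathbf 1\{x>-\tau\}$. Summing over branches gives a lower bound for $\min(X'^+,H)$. This bound stays valid with $x^+$ replaced by $\min(x^+,H)$, because it is then nonpositive whenever some bond exceeds $H$. Taking expectations,

$$u'\ge1-2pu-o(1).\tag{14}$$

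In the remaining steps $F$ is simply the renormalized law.

**Step 3: the box $D_0$.** Take $M=H$. By (5), $\mu\le\ell^{19}$. Lemma 3, (10) and (11) give all the further conditions of $D_1$ for the image. This proves (C1) for the target $D_1$.

Suppose $u'\le\ell^8/p$. Then (5), applied to the image, gives $P(X'>0)\le\ell^{19}/p$. Outside $\mathcal B$, the event $X'>H$ requires a positive branch $i$ with $S_i>0$. By (6),

$$U'(H)\le0.011/p+2\ell^{57}/p^2\le0.1/p.$$

This proves (C1) for the target $D_0$.

On the face $u=0.02/p$, inequality (14) gives $u'>0.9$. On the face $u=\ell^8/p$, pairing a positive bond with one at most $-\tau$ gives $E\Theta_1\ge\tau u/2-C_0\mu/p$. Thus $\kappa\ge\ell^2/(2c)-o(1)$, and (12) gives $u'<0.02/p$. This proves (C2) for both targets.

**Step 4: the box $G_0$.** Put $\lambda=p\Phi(a)$, so that $|a|\sim\sqrt{2\ell}$. For bounded $y$ and $z\to\infty$ we have $\bar\Phi(z+y)/\bar\Phi(z)\sim e^{-zy-y^2/2}$. Since $H/w=O(p^{-1/4})$, the bounds (2) give

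$$\mu\le(1+o(1))\lambda+0.02,\qquad pU(4H)\ge(0.8-o(1))\lambda,$$

$$pU(w/|a|)\ge\lambda/4,\qquad U(w)\le0.1/p,\qquad V(w)=1-o(1).$$

The first line implies (4), so the image satisfies (4) by Lemma 3. The second line allows $M=w$ in Step 2 and gives $\kappa\ge\lambda/(20\sqrt\ell)$.

On the face $\lambda=\ell^2$, inequality (12) gives $u'<0.02/p$ and $v'>0.35$. On the face $\lambda=0.02$, inequality (14) and $pu\le\mu$ give $u'\ge0.92-o(1)$, and so $v'\le1-u'<0.1$. This proves (C2) for both targets.

Suppose $u'\le\ell^8/p$. The event that all bonds are at most $-\tau$ shows that $u'\ge e^{-2\mu}/2$. Hence $\lambda\ge\ell/3$ and $\kappa\ge\sqrt\ell/60$. Then (13) gives $U'(H)\le0.1/p$, which proves (C1) for $D_0$.

Suppose instead $v'\le0.35$. If one branch has bonds above $4H$ and below $-4H$, and no branch is positive, then $X'<-2H$. Therefore

$$v'\ge1-e^{-1.6\lambda}-o(1).$$

This forces $\lambda\le0.28$, so (10) gives $U'(H)\le(0.09+o(1))/p$. On $[0,0.28]$ we also have $1-e^{-1.6\lambda}\ge\lambda$. By (14),

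$$u'\ge0.96-2\lambda-o(1)\ge0.9-2v'.$$

This proves (C1) for $D_1^*$. ∎

### 3.2. Finite-temperature horseshoe

Say that a law has *type 0* if $\Delta^2\le p^{-0.9}$, and *type 1* if $\Delta^2\ge p^{-0.1}$. The *itinerary* of a law is the sequence of types along its trajectory.

Let $\Sigma_k$ be the set of one-sided binary sequences with at most $k$ consecutive ones. The shift on $\Sigma_k$ has entropy $\ln r_k$, where $r_k\in(1,2)$ solves $r^{k+1}=r^k+\dots+r+1$. Thus $r_1=(1+\sqrt5)/2$ and $r_k\to2$.

**Theorem 1.** *For every $q>2$ there is $p_0(q)$ with the following property. For all $p\ge p_0$ and $k\ge1$ there is a compact set $\Lambda_k$ of laws, with $R\Lambda_k=\Lambda_k$, such that:*

*(a) Every law in $\Lambda_k$ has a type and gives positive probability to both signs. On $\Lambda_k$, $T_r$ is bounded away from $0$ and $\infty$.*

*(b) The itinerary maps $\Lambda_k$ continuously onto $\Sigma_k$. Hence the topological entropy of $R$ on $\Lambda_k$ is at least $\ln r_k$.*

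*(c) Every periodic sequence in $\Sigma_k$ is the itinerary of a periodic law in $\Lambda_k$ with the same minimal period. In particular, $R$ has a frustrated finite-temperature fixed law and cycles of every period.*

*Proof.* **Types.** Consider a point of a box whose image lies in a successor box. We show that its type equals the index, that both signs occur, and that $\operatorname{Var}X\ge1$.

For index 0, we have $P(X>-\tau)\le\ell^{19}/p$, and $t(X)=-1/(q-1)+O(e^{-\tau})$ when $X\le-\tau$. So $\Delta^2\le p^{-0.9}$. Also $U(0)\ge0.01/p$, whence $\operatorname{Var}X\ge0.005\,\tau^2/p\ge1$.

For index 1, the bound $|a'|\le\ell$ gives $|EW|\le\ell M/\sqrt p$. By (8), $EW^-\ge M\ell^{-64}/2$. Since $EW^-\le2MV(0)$, we get $V(0)\ge\ell^{-65}$. Together with the first bound in (8), this gives $\Delta^2\ge\ell^{-87}\ge p^{-0.1}$ and $\operatorname{Var}X\ge1$.

**Compact boxes.** Allow at most $k$ consecutive boxes of index 1. By (8), a box $G_0$ or $G_1$ that follows exactly $j$ such boxes may be restricted to $w\le p^{j+1}$. This leaves finitely many boxes, all with $w\le\bar w=p^{k+1}$.

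On the $D$-boxes put $Z=X$. Fix $Q\ge5p\bar w$ and impose on every box the conditions

$$P(Z>Q^{j+1})\le10^{-2^j}/p,\qquad P(Z<-Q^{j+2})\le2\cdot10^{-2^j},\qquad j\ge0.\tag{15}$$

We check that these pass to the image whenever it lies in a successor box. The first inequality for $j=0$ holds in every box. For any $j$, put $y=4\bar wQ^{j+1}$, so that $U(y)\le10^{-2^j}/p$. Then

$$P(X'>py)\le pU(y)^2\le10^{-2^{j+1}}/p,\qquad P(X'<-py)\le2pU(y)\le2\cdot10^{-2^j}.$$

Since $\pm Z'\le(X')^\pm+\ell$ and $py+\ell\le Q^{j+2}$, the image satisfies (15).

The restricted boxes are closed, convex and tight, hence compact. Their second moments are uniformly bounded, and Proposition 4 still holds for them. The faces of the $G$-boxes are nonempty, because the standard normal law satisfies (2) and (15). The faces of the $D$-boxes are then nonempty by Lemma 1(a).

**The invariant set.** Let $\Lambda_k$ consist of the laws that occur in bi-infinite chains $z_{n+1}=Fz_n$ through these compact boxes. It is compact, $R\Lambda_k=\Lambda_k$, and (a) holds.

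A periodic sequence in $\Sigma_k$ determines a cycle of boxes of the same length. The box is a $G$-box after a symbol 1. Otherwise it is $D_0$, $D_1$ or $D_1^*$, according as the word read so far ends in $00$, $001$ or $101$. Lemma 1(b) now gives (c).

The itinerary is continuous, because $\Delta^2$ is continuous and the two types are separated by a gap. Its image is closed and contains the periodic sequences, which are dense in $\Sigma_k$. So the shift on $\Sigma_k$ is a factor of $R$ on $\Lambda_k$, which proves (b). ∎

### 3.3. Symmetric initial distributions

Let $J$ be symmetric, with $EJ^2=1$ and $Ee^{\varepsilon|J|}<\infty$ for some $\varepsilon>0$. This includes the Gaussian, bimodal, uniform and two-sided exponential laws. From here on the threshold for $p$ may also depend on the law of $J$.

**Theorem 2.** *Let $q>2$ and let $p$ be large. For every binary sequence $\omega=(\omega_n)_{n\ge0}$ there is a temperature $T_\omega>0$ at which $X^{(n+4)}$ has type $\omega_n$ for all $n$. If $\omega\in\Sigma_k$ for some $k$, then $T_r$ stays in a compact subinterval of $(0,\infty)$.*

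*The temperatures with ferromagnetic flow form an open set, and every $T_\omega$ lies on its boundary. This set therefore consists of infinitely many disjoint intervals, and its boundary has the cardinality of the continuum.*

*Proof.* Put $\gamma=q/T$ and $g(\gamma)=Ef(\gamma J,\gamma\tilde J)$, where $\tilde J$ is an independent copy of $J$. Below, $\delta$ denotes positive constants independent of $p$.

**The sign of the mean.** By (F2),

$$\lim_{\gamma\to\infty}g(\gamma)/\gamma=-\int_0^\infty P(J>x)^2\,dx<0.\tag{16}$$

For weak couplings we use

$$t(x)=\frac xq+\frac{q-2}{2q^2}x^2+O(|x|^3),\qquad f=q\,t(x)t(y)-\frac{q(q-2)}2t(x)^2t(y)^2+O(|xy|^3).$$

Suppose $X$ has mean $\theta s^2$, variance $s^2$ and $E|X|^3=O(s^3)$. Then, as $s\to0$,

$$Ef(X,Y)=\Bigl[\frac1q\Bigl(\theta+\frac{q-2}{2q}\Bigr)^2-\frac{q-2}{2q^3}\Bigr]s^4+O(s^5).\tag{17}$$

In particular,

$$g(\gamma)=\frac{(q-2)(q-4)}{4q^3}\gamma^4+O(\gamma^5).\tag{18}$$

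Multiplying out over the four choices of signs also gives

$$\prod_{\pm,\pm}(q-1+e^{\pm x\pm y})-\prod_{\pm,\pm}(q-2+e^{\pm x}+e^{\pm y})$$
$$=4(q-2)(\cosh x-1)(\cosh y-1)\bigl[(q-2)^2-2\cosh x-2\cosh y\bigr].\tag{19}$$

For $q\le4$ this is negative whenever $xy\ne0$. In that range, therefore, $Ef<0$ for every nondegenerate integrable symmetric law. Restricting $|J|$ and $|\tilde J|$ to a compact subset of $(0,\infty)$ of positive probability further gives $g(\gamma)\le-\delta\gamma^6$ for $\gamma\le1$.

**Entering the boxes.** Take $M=p^{1/3}$ in Lemma 2. We find a compact interval of $\gamma$ on which either $X^{(0)}$ or $X^{(1)}$ has the following properties:

(i) $U(M)\le0.1/p$ and $EW^2\ge\delta$ throughout;

(ii) $EW\ge\delta$ at one endpoint and $EW\le-\delta$ at the other.

For $q>4$ use $X^{(0)}$. By (16) and (18), $g$ has opposite signs at the ends of some fixed compact interval in $(0,\infty)$. The exponential moment makes the truncation negligible there, so (i) and (ii) hold.

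For $2<q\le4$ use $X^{(1)}$ on the interval $\sqrt{qs}\,p^{-1/4}\le\gamma\le p^{-1/10}$, where $s>0$ is small and fixed. By (F1) and dominated convergence, $f(\gamma J,\gamma\tilde J)/\gamma^2\to J\tilde J/q$ in every $L^j$, $j<\infty$, as $\gamma\to0$. With the Marcinkiewicz–Zygmund inequality this gives, uniformly on the interval,

$$\operatorname{Var}X^{(1)}\sim p\gamma^4/q^2,\qquad E|X^{(1)}-EX^{(1)}|^j\le C_j\,p^{0.3j}.$$

Since $EX^{(1)}<0$, the moment bound gives $U(M)\le0.1/p$. The Berry–Esseen theorem gives $P(|X^{(1)}|\ge\delta)\ge1/2$. Because $t(f)=t(x)t(y)$, this bounds $EW^2$ below, and (i) follows.

At the upper endpoint, $EX^{(1)}\le-\delta p^{0.4}$. So $P(X^{(1)}>-\ell)\le p^{-2}$, and $EW\to c$.

At the lower endpoint, $X^{(1)}$ converges in law, with bounded second moments, to a Gaussian of variance $s^2$. By (18) its mean is $\theta s^2$, with $\theta=(q-2)(q-4)/(4q)$. So $EW$ tends to the average of $f$ under this Gaussian. For $q=4$ the average is negative by (19). For $q<4$ it is negative for small $s$, because the bracket in (17) equals

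$$\frac{(q-2)\bigl[(q-2)^3-8\bigr]}{16q^3}<0.$$

This proves (ii).

Properties (i) and (ii) give $w'\ge\sqrt{\delta p}\ge p^{1/7}M$. At the endpoints, $a'$ has opposite signs and modulus at least $\delta p^{1/6}$. By Lemma 2(a), some subinterval yields a path joining the faces of $G_1$, except that we know only $w\ge p^{0.45}$. By the remark ending Step 1 of Proposition 4, two more steps raise this bound to $p^{1.35}$. When $q>4$, take one additional step through $G_1$.

Thus, for each of $G_0$ and $G_1$, there is a compact temperature interval on which $X^{(4)}$ traces a path in that box joining its faces.

**Prescribing the itinerary.** Start in $G_{\omega_0}$ and choose at each step the successor of index $\omega_n$. Lemma 1(a) gives nested compact temperature intervals $I_n$.

Every box covers a box of index 1. So each $I_n$ contains a temperature whose trajectory reaches a face on which the first inequality of (9) holds. By Lemma 2(b), the flow at that temperature is ferromagnetic. Let $T_\omega$ be an accumulation point of these temperatures.

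Then $T_\omega$ lies in every $I_n$, so its trajectory has the prescribed types, as shown in the proof of Theorem 1. Its flow is not ferromagnetic, because $V(0)\ge\ell^{-65}$ at every step from the fourth on.

If $\omega\in\Sigma_k$, the widths $w$ along the trajectory are bounded, by (8). Since $X^{(4)}$ has an exponential moment, (15) holds at step 4 for $Q$ large enough, and hence at all later steps. So the laws are tight and the variances are bounded above and below.

**Openness.** Let $\bar x$ and $s$ be the mean and standard deviation of $X$, and suppose $\bar x>10C_0$ and $s<\bar x/10$. By (F1) and (F2),

$$\bar x'\ge p(\bar x-C_0-2s)\ge0.7p\bar x,\qquad s'\le\sqrt{2p}\,s.$$

So the flow is ferromagnetic exactly when these two strict inequalities hold at some step. At each step, $\bar x$ and $s$ depend continuously on $T$. The ferromagnetic set is therefore open. Distinct sequences give distinct boundary points $T_\omega$, whereas a finite union of intervals has a finite boundary. ∎

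**Theorem 3.** *For every $q>2$ there is $T_0>0$, independent of $p$, such that for all large $p$ the flow is ferromagnetic at every $T\in(0,T_0]$. If $q\le4$, any $T_0$ may be chosen, with the threshold for $p$ depending on it.*

*Proof.* By (16) there is $\gamma_0$ with $g(\gamma)\le-\delta\gamma$ for all $\gamma\ge\gamma_0$. If $q\le4$, identity (19) and continuity allow any $\gamma_0>0$.

Since $|f(\gamma J,\gamma\tilde J)|\le\gamma|J|$, a fourth-moment bound gives $P(X^{(1)}>-\delta\gamma p/2)=O(p^{-2})$, uniformly in $\gamma\ge\gamma_0$. Apply Lemma 2(b) to $X^{(1)}$ with $M=c$. Its hypothesis holds, because $m=(1-o(1))pc$ by (F3). ∎

### 3.4. Correlations on the chaotic trajectories

Let $q\ge3$ be an integer, and let $\Gamma_{ij}=(q\langle\delta_{\sigma_i\sigma_j}\rangle-1)/(q-1)$ be the thermal correlation. In generation $n$, the roots $A$ and $B$ are at distance $L=2^n$.

**Theorem 4.** *Let $T=T_\omega$ with $\omega\in\Sigma_k$, and let $i$ be an endpoint of a uniformly chosen bond. There are $C,\eta>0$ such that, for all $n\ge4$,*

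$$E\,\Gamma_{AB}^2\ge p^{-0.1},\qquad E|\Gamma_{Ai}|\le CL^{-\eta}.$$

*Proof.* We have $\Gamma_{AB}=t(X^{(n)})$. For type 1, the first bound follows from the bound on $\Delta^2$. For type 0, it follows from $P(X^{(n)}\le-\tau)\ge1/2$.

For the second bound we follow the ancestors of the bond, as in [11]. Let $\mathcal L_0\subset\dots\subset\mathcal L_n$ be the sublattices of successive generations that contain it. For fixed couplings, the pairs of root spins of $\mathcal L_n,\dots,\mathcal L_0$ form a Markov chain. Each step keeps one root and replaces the other by a midpoint. The choices of which root to keep are independent and fair.

By tightness, choose $y$ with $P(|X^{(j)}|>y)\le1/(4p)$ for all $j$. Let $E_j$ be the event that the $2p-1$ sublattices of generation $j-1$ in $\mathcal L_j$, other than $\mathcal L_{j-1}$, have couplings of modulus at most $y$. These events are independent, and each has probability at least $1/2$.

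On $E_{j-1}$, the coupling of $\mathcal L_{j-1}$ has modulus at most $py$, by (F1). So on $E_j\cap E_{j-1}$ the new root of $\mathcal L_{j-1}$ takes each value with conditional probability at least $\rho=e^{-(p+1)y}/q$.

With probability at least $1/16$, the events $E_j,E_{j-1},E_{j-2}$ all occur and both roots are replaced between $\mathcal L_j$ and $\mathcal L_{j-2}$. These two steps then multiply total variation distances by at most $1-\rho^2$. Disjoint triples of levels are independent. Since

$$\Gamma_{Ai}=P(\sigma_i=1\mid\sigma_A=1)-P(\sigma_i=1\mid\sigma_A=2),$$

we obtain $E|\Gamma_{Ai}|\le(1-\rho^2/16)^{\lfloor n/3\rfloor}$. ∎

## 4. Conclusions

For every $q>2$ and all large $d$, the exact flow of the Potts-glass coupling distribution is chaotic at finite renormalized temperature, with no sampling noise involved. The chaos is visible in the coordinate $\Delta^2$ used in [5], and it is reached from the same initial distributions. On the finite-temperature trajectories of Theorem 2 the roots stay correlated at all distances, while their correlation with a typical site is bounded by a negative power of the size.

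In high dimension this chaos does not govern the low-temperature phase. That phase flows to the ferromagnetic sink, and every chaotic temperature constructed here is a limit of ferromagnetic ones. We have not shown that the sets $\Lambda_k$ are attracting or uniformly hyperbolic. Whether the exact flow has an attracting chaotic set at $q=3$, $d=5$ remains open.
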